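\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont}{\thesubsubsection}{0pt}{}[.]
\newcommand{\block}{\subsubsection{}}
\newcommand{\stat}[2]{\par\medskip\textbf{#1 : }{\itshape #2}\par\medskip}
\newenvironment{dem}{\par\textbf{Proof : }}{\hfill$\square$\par\medskip}

\newcommand{\Preg}{\mathbb{P}^{reg}}
\newcommand{\Creg}{\mathrm{Cat}^{reg}}
\newcommand{\ssS}{\widehat{\Delta}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\su}[1]{\langle #1\rangle}
\newcommand{\cp}[1]{\mathbin{\#_{#1}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Cones, cylinders and the regular Simpson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

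\begin{abstract}
We give a short proof of S.~Henry's ``regular'' form of the Simpson conjecture for $\infty$-groupoids. The whole statement is recovered: regular $\infty$-categories are well defined, they form a weak model category, and this weak model category is Quillen equivalent to regular polygraphs and to spaces.

The counting function and the Gray tensor product of the original proof are replaced by an elementary criterion for a pasting diagram to be embedded. One mapping cylinder, built out of cones, then gives both the weak model structure on regular polygraphs and its comparison with spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

M.~Kapranov and V.~Voevodsky announced in \cite{KV} that every homotopy type is presented by a strict $\infty$-category with weakly invertible arrows. C.~Simpson \cite{Si} refuted this. He suggested that the statement becomes true when the units are weakened as well, while associativity and exchange stay strict.

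S.~Henry proved a form of this conjecture in \cite{Hreg}. In his \emph{regular $\infty$-categories}, only the pasting diagrams with spherical boundary have a composite. Weak units and weak inverses are expressed by a horn filling condition. The purpose of this paper is to give a simpler proof of his theorem.

\block\label{main} Write $\ssS$, $\Preg$ and $\Creg$ for the categories of semi-simplicial sets, regular polygraphs and regular $\infty$-categories. The definitions are recalled in the text.

\stat{Theorem (Henry)}{
\begin{enumerate}
\item Regular morphisms between regular polygraphs are closed under composition. They form the Kleisli category of a monad on $\Preg$, whose algebras are the regular $\infty$-categories.
\item $\Preg$ and $\Creg$ are weak model categories, with the boundary inclusions of plexes as generating cofibrations and the horn inclusions as generating anodyne maps.
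\item The oriental functor $\Ocal:\ssS\to\Preg$, the realization $R:\Preg\to\ssS$ and the free functor $F:\Preg\to\Creg$ are left Quillen equivalences. The first two are inverse to each other on homotopy categories.
\end{enumerate}}

In particular, fibrant regular $\infty$-categories have the same homotopy category as spaces.

\bigskip

Much of \cite{Hreg} is spent proving the first point and the stability of regular polygraphs under Gray tensor products and cones. This goes through generic factorizations, tensor products of strict $\infty$-groups and a signed counting function. The weak model structures are deduced from the tensor product, and the comparison with spaces requires a further simultaneous induction on five statements. None of these steps appears below.

The closest other work is that of C.~Chanavat and A.~Hadzihasanovic \cite{CH}. They prove a semi-strictification theorem for all $(\infty,n)$-categories, using the theory of regular directed complexes \cite{Had}. Their shapes agree with Henry's up to dimension $3$, but from dimension $4$ on their pasting satisfies additional equations; see \cite{Ch}. Here we work with Henry's own objects.

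\bigskip

No result of \cite{Hreg} is assumed. Apart from textbook material, we import three things: the existence of polyplexes \cite{Hpos}, without which the theorem cannot be stated; the standard formulas for oplax transformations and orientals \cite{Me,AM,ALM}; and the basic theory of weak model categories, including the example of $\ssS$ \cite{Hwms}. The original proof also depends on the first and the third, and uses the full Gray tensor product and join in place of the second. We use classical logic throughout.

\subsection{Outline of the proof and plan of the paper}

Section \ref{sec:prelim} contains the definitions. It also introduces \emph{embedded} arrows, those whose pasting diagram maps injectively to the ambient polygraph. For such arrows, having a spherical boundary is a condition on intersections of sets of cells. The proof then has the following steps.

\begin{itemize}
\item In \ref{sec:subst} we prove the first point of the theorem. Substituting diagrams for cells acts on sub-polygraphs as an inverse image, so it preserves intersections.
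\item In \ref{sec:cyl} a computation of intersections shows that the cylinder and the cone of a regular polygraph are regular.
\item In \ref{sec:horn} the carrier lemma shows that horns are contractible as topological spaces.
\item In \ref{sec:spaces} we use cones to connect a polygraph to its barycentric subdivision. It follows that a monomorphism which is a topological equivalence lifts against fibrations between fibrant objects. The weak model structure on $\Preg$ and the equivalence with spaces both come from this.
\item In \ref{sec:cat} the cylinder transfers these results to regular $\infty$-categories.
\end{itemize}

Several ideas are borrowed. The proofs of \ref{converse} and \ref{fill} follow arguments of Henry \cite[\S2.4, \S6.2]{Hreg}, and \ref{anodyne}(a,b) are instances of his observations on tensor products and cones. He too compares $\Ocal R$ with the identity through a functor built cell by cell \cite[\S6.3]{Hreg}, although his construction presupposes the model structure. Computing with boundaries as subsets, and viewing a subdivision as an inverse image, are methods of \cite{Had}. The use of subdivision to extend maps into Kan semi-simplicial sets goes back to C.~Rourke and B.~Sanderson \cite{RS}. Lemma \ref{recognition} is a variant of the criteria in \cite[\S2.3]{Hwms}, and \ref{transfer} adapts D.~Quillen's path object argument \cite{Qu}.

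\section{Preliminaries and definitions}\label{sec:prelim}

\subsection{Polygraphs and polyplexes}

\block Our $\infty$-categories are strict, and an arrow is identified with its identities. The \emph{faces} $\pi_k^-a$ and $\pi_k^+a$ are the $k$-source and $k$-target of $a$. The composite $b\cp{k}c$ is defined when $\pi^+_kb=\pi^-_kc$. We call $a$ an $n$-arrow if $\pi_n^\pm a=a$, and $\dim a$ is the least such $n$.

A polygraph $X$ is viewed as the set of its generators, called \emph{cells}, and $X^*$ is the free $\infty$-category on $X$. A \emph{map} $X\to Y$ is a functor $X^*\to Y^*$ sending cells to cells.

In $X^*$, the dimension of a composite is the maximum of the dimensions of its factors. An arrow which is not a cell can be written $b\cp{k}c$, where $b$ and $c$ have dimension $>k$ and have shorter expressions in terms of cells \cite[\S1.2]{Hpos}. \emph{Induction on arrows} means induction on the dimension, then on the length of a shortest expression.

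A polygraph is \emph{positive} if the source and target of each cell of dimension $n>0$ have dimension $n-1$. By induction on arrows, one then has $\dim\pi_k^\pm a=k$ for $k\leqslant\dim a$.

\block\label{polyplex} The following is proved in \cite[\S2]{Hpos}.

\stat{Theorem}{Let $X$ be a positive polygraph.
\begin{enumerate}
\item To each arrow $a$ of $X^*$ is attached a finite positive polygraph $\ul a$ of dimension $\dim a$, its \emph{polyplex}, equipped with a \emph{universal arrow}. There is a unique map $\chi_a:\ul a\to X$ sending the universal arrow to $a$. For a map $h:X\to Y$ of positive polygraphs, $h(a)$ has the same polyplex and universal arrow as $a$.
\item The polyplexes of cells are called \emph{plexes}. Positive polygraphs are the presheaves on the category of plexes, and the cells of $X$ correspond to the maps from plexes to $X$.
\item Put $\partial_{-1}\ul a=\emptyset$ and $\partial_k\ul a=\ul{\pi_k^-a}\amalg_{\partial_{k-1}\ul a}\ul{\pi_k^+a}$. The plex $\ul x$ of an $n$-cell consists of $\partial_{n-1}\ul x$ and one further cell, its universal arrow. For a composite,
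\[ \ul{b\cp{k}c}=\ul b\amalg_{\ul{\pi_k^+b}}\ul c. \]
\end{enumerate}}

Thus colimits and monomorphisms are computed on cells, and non-identity maps of plexes raise the dimension. We write $\partial\ul a$ for $\partial_{\dim a-1}\ul a$, and we denote the top cell of a plex $\ul x$ by $x$. Every monomorphism is a transfinite composite of pushouts of \emph{boundary inclusions} $\partial\ul x\to\ul x$.

If $y$ is a cell of $\ul x$ of dimension $\dim x-1$, the sub-polygraph $\Lambda^y\ul x=\ul x-\{x,y\}$ is called a \emph{horn}.

\subsection{Regular polygraphs and embedded arrows}

\block\label{round}
\stat{Definition}{An arrow $a$ of a positive polygraph is \emph{round} if $\partial_k\ul a\to\ul a$ is injective for all $k<\dim a$. A positive polygraph is \emph{regular} if its cells are round.}

Equivalently, $\partial_k\ul a\to\ul{\pi^\pm_{k+1}a}$ is injective for all $k<\dim a$, which is Henry's ``spherical boundary'' condition. Indeed, under this condition the maps $\ul{\pi_k^\pm a}\to\partial_k\ul a$ are pushouts of injections, so all the maps in the chain leading from $\partial_k\ul a$ to $\ul a$ are injective.

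It follows that the faces of a round arrow $a$ are round, and that their polyplexes inject into $\ul a$. By \ref{polyplex}(3), a cell whose source and target are round is round.

A positive polygraph mapping to a regular one is regular. So $\Preg$ is the category of presheaves on regular plexes, and the arrows of a regular polygraph have regular polyplexes.

\block
\stat{Definition}{The \emph{support} $\su a\subset X$ of an arrow $a$ is the image of $\chi_a$. The arrow is \emph{embedded} if $\chi_a$ is injective.}

For example, the universal arrow of a polyplex is embedded. We write $a_k^\epsilon=\su{\pi_k^\epsilon a}$, and we omit from our formulas any term with a negative index. Consider the condition
\[ a_k^-\cap a_k^+=a_{k-1}^-\cup a_{k-1}^+. \tag{$S_k$} \]

\block\label{gluing}
\stat{Lemma}{In a positive polygraph:
\begin{itemize}
\item[(a)] $\su{b\cp{k}c}=\su b\cup\su c$. If $b$ and $c$ are embedded and $\su b\cap\su c\subset b_k^+$, then $b\cp{k}c$ is embedded.
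\item[(b)] Suppose that, for each $k<\dim a$, the faces $\pi_k^\pm a$ are embedded and $(S_k)$ holds. Then $a$ is round. If $a$ is a cell, it is also embedded.
\end{itemize}}

\begin{dem}
A function $A\amalg_CB\to X$ is injective as soon as it is injective on $A$ and on $B$, and the two images meet only in the image of $C$. With \ref{polyplex}(3) this gives (a). In (b) it shows that each $\partial_k\ul a\to X$ is injective, and both conclusions follow.
\end{dem}

\block\label{converse} In a regular polygraph these criteria have a converse.

\stat{Lemma}{Let $a$ be an embedded arrow of a regular polygraph. Its faces are embedded. If $a=b\cp{k}c$, then $b$ and $c$ are embedded and $\su b\cap\su c=b_k^+$. If $a$ is round, then $(S_k)$ holds for all $k<\dim a$.}

\begin{dem}
We show by induction that $\ul{\pi_j^\epsilon a}\to\ul a$ is injective for every arrow $a$. For a cell this was seen in \ref{round}. If $a=b\cp{k}c$, then by induction $\ul a$ is a pushout of two injections. It is therefore the union of $\ul b$ and $\ul c$, which meet in $\ul{\pi_k^+b}$. For $j\leqslant k$, the arrow $\pi_j^\epsilon a$ is a face of $b$ or of $c$. For $j>k$, its polyplex is glued from $\ul{\pi_j^\epsilon b}\subset\ul b$ and $\ul{\pi_j^\epsilon c}\subset\ul c$ along the same $\ul{\pi_k^+b}$. In both cases it injects into $\ul a$.

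This proves the first two assertions. The third follows from the injectivity of $\partial_k\ul a\to\ul a\to X$.
\end{dem}

\subsection{Weak model categories}

\block\label{wms} Consider a locally presentable category with a set of generating cofibrations and a set of generating anodyne maps. \emph{Cofibrations} and \emph{anodyne maps} are the retracts of transfinite composites of pushouts of the respective generators. We assume that all the generators are cofibrations between cofibrant objects.

A \emph{fibration} has the right lifting property against anodyne maps, and a \emph{trivial fibration} has it against cofibrations. A cofibration is \emph{acyclic} if it has the left lifting property against fibrations between fibrant objects. Acyclic cofibrations include the anodyne maps, and are closed under pushouts, transfinite composites and retracts.

Factorizations exist by the small object argument. These data therefore form a \emph{weak model category} \cite[\S2.1]{Hwms} exactly when two axioms hold:
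\begin{itemize}
\item For each cofibration $A\to B$ with $A$ cofibrant and $B$ fibrant, the codiagonal factors through a cofibration $B\amalg_AB\to Z$ whose first component $B\to Z$ is acyclic.
\item For each fibration $A\to B$ with $A$ cofibrant and $B$ fibrant, the diagonal factors through a fibration $Z\to A\times_BA$ whose first component $Z\to A$ is trivial.
\end{itemize}

We use the following facts from \cite[\S2.2, \S2.4]{Hwms}. A weak model category has a homotopy category, which is a localization both of its cofibrant objects and of its fibrant objects. The maps it inverts are called \emph{equivalences}. A cofibration between cofibrant objects is an equivalence if and only if it is acyclic. A fibration between fibrant objects is an equivalence if and only if it is trivial. A left adjoint which preserves cofibrations and sends anodyne maps to acyclic cofibrations is a left Quillen functor. It is a Quillen equivalence if it, or its right adjoint, induces an equivalence of homotopy categories.

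\block\label{sss} By \cite[Theorem 5.5.6]{Hwms}, $\ssS$ with its boundary and horn inclusions is a weak model category, and freely adding degeneracies is a left Quillen equivalence to simplicial sets. Hence topological realization identifies its homotopy category with that of spaces. A monomorphism of $\ssS$ is acyclic if and only if its realization is a homotopy equivalence.

\block\label{cancel} The next two lemmas do not assume the two axioms of \ref{wms}.

\stat{Lemma}{Let $f$ be a cofibration. If $g$ and $gf$ are acyclic cofibrations, then $f$ is acyclic. Conversely, if $f$ is acyclic, there is an anodyne map $g$ such that $gf$ is anodyne.}

\begin{dem}
Take a square from $f$ to a fibration between fibrant objects. Extend its bottom map along $g$, then lift against $gf$. This solves the square.

For the converse, choose an anodyne $g$ with fibrant target. Factor $gf$ as an anodyne map $j$ followed by a fibration. Since $gf$ lifts against this fibration, it is a retract of $j$.
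\end{dem}

\block\label{recognition}
\stat{Lemma}{Let $\Wcal$ be a class of maps between fibrant objects satisfying $2$-out-of-$3$. Suppose that:
\begin{itemize}
\item[(a)] a fibration between fibrant objects is in $\Wcal$ if and only if it is trivial;
\item[(b)] every anodyne map between objects that are both fibrant and cofibrant is in $\Wcal$.
\end{itemize}
Then we have a weak model category, and $\Wcal$ is the class of equivalences between fibrant objects.}

\begin{dem}
For the second axiom, factor the diagonal as an anodyne map $A\to Z$ followed by a fibration. Then $Z\to A$ is in $\Wcal$ by (b), so it is trivial by (a).

For the first axiom, factor the codiagonal as a cofibration followed by a trivial fibration $Z\to B$. The cofibration $B\to Z$ is then in $\Wcal$. Factor it as an anodyne map $j$ followed by a fibration. This fibration is trivial by (b) and (a), so $B\to Z$ is a retract of $j$.

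Finally, let $f$ be a map between fibrant objects. Precompose it with a trivial fibration from a cofibrant object, and factor the result as an anodyne map followed by a fibration $p$. Then $f\in\Wcal$ if and only if $p$ is trivial, if and only if $f$ is an equivalence.
\end{dem}

\section{The algebra of regular polygraphs}

\subsection{Substitution and regular $\infty$-categories}\label{sec:subst}

\block\label{subst} Let $X$ and $Y$ be regular polygraphs. A \emph{regular morphism} from $X$ to $Y$ is a functor $X^*\to Y^*$ sending each cell to a round arrow of the same dimension.

\stat{Proposition}{A regular morphism $f$ sends each round arrow $a$ to a round arrow of the same dimension.}

\begin{dem}
The dimension is preserved because it is preserved on cells. Replacing $X$ by $\ul a$, we may assume that $X$ is finite and that $a$ is embedded.

We construct a polygraph $X'$, a map $h:X'\to Y$, a functor $g:X^*\to X'^*$ with $hg=f$, and a function $\kappa$ from the cells of $X'$ to the cells of $X$, such that:
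\begin{itemize}
\item[$(\dagger)$] if $b$ is embedded, then $g(b)$ is embedded with support $\kappa^{-1}\su b$.
\end{itemize}
This is enough. Since $\kappa^{-1}$ preserves unions and intersections, \ref{converse} and \ref{gluing}(b) then show that $g(a)$ is round, and $f(a)$ has the same polyplex. For the same reason, \ref{converse}, \ref{gluing}(a) and induction on arrows reduce $(\dagger)$ to the case where $b$ is a cell.

We add the cells of $X$ one at a time, in order of dimension. Suppose the construction done for $X_0$, and let $X=X_0\cup\{x\}$, where $x$ has source $s$ and target $t$. Let $q$ be the polyplex of $f(x)$. The parallel arrows $g(s),g(t)$ have the same polyplexes as $f(s),f(t)$, so they define a map $\partial q\to X_0'$ over $Y$. (If $\dim x=0$, then $\partial q=\emptyset$.) Put
\[ X'=X_0'\amalg_{\partial q}q. \]
As $f(x)$ is round, $\partial q\to q$ is injective, so $X'$ contains $X_0'$. Let $\kappa$ send the new cells to $x$, and let $g(x)$ be the image of the universal arrow of $q$.

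Suppose that $x$ is embedded. By \ref{converse}, its faces are embedded and it satisfies $(S_{\dim x-1})$. By $(\dagger)$ for $X_0$, the map $\partial q\to X_0'$ is then injective, as in the proof of \ref{gluing}, with image $\kappa^{-1}(\su s\cup\su t)$. Hence $q\to X'$ is injective with image $\kappa^{-1}\su x$.
\end{dem}

\block\label{monad} Regular polygraphs and regular morphisms therefore form a category $\mathcal K$. For $Y\in\Preg$, let $MY$ be the presheaf $\ul x\mapsto\mathcal K(\ul x,Y)$ on regular plexes. The functor $X\mapsto X^*$ preserves colimits, and regularity of a morphism is tested on cells, so
\[ \Hom(X,MY)\simeq\mathcal K(X,Y). \]
Thus $M$ is a monad on $\Preg$ with Kleisli category $\mathcal K$. This proves \ref{main}(1).

\stat{Definition}{$\Creg$ is the category of $M$-algebras. Its free and forgetful functors are denoted $F\dashv N$.}

Since polyplexes are finite, $M$ preserves filtered colimits. Hence $\Creg$ is locally presentable.

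\subsection{Cylinders and cones}\label{sec:cyl}

\block Let $u,v:A\to B$ be functors of $\infty$-categories. An \emph{oplax transformation} from $u$ to $v$ assigns to each $n$-arrow $a$ an $(n+1)$-arrow $Ta$, independent of $n$. To state the axioms, put
\begin{align*}
\lambda_0a&=ua, & \lambda_{k+1}a&=\lambda_ka\cp{k}T\pi_k^+a,\\
\rho_0a&=va, & \rho_{k+1}a&=T\pi_k^-a\cp{k}\rho_ka.
\end{align*}
One requires
\begin{gather}
\pi_k^-Ta=\lambda_k\pi_k^-a,\qquad \pi_k^+Ta=\rho_k\pi_k^+a, \label{T1}\\
T(b\cp{k}c)=(\lambda_k\pi_{k+1}^-b\cp{k}Tc)\cp{k+1}(Tb\cp{k}\rho_k\pi_{k+1}^+c). \label{T2}
\end{gather}
The triples $(u,v,T)$ are the functors from $A$ to F.~M\'etayer's $\infty$-category of cylinders in $B$. An $n$-cylinder with given source and target consists of three arrows $ua,va,Ta$ with the sources and targets just prescribed. See \cite{Me}, \cite[\S1.3]{ALM} or \cite[Appendix B]{AM}.

So when $A=X^*$, the arrows $ux,vx,Tx$ can be chosen freely on the cells $x$, subject only to their sources and targets. The universal oplax transformation out of $X^*$ thus takes values in the free $\infty$-category on a polygraph $IX$, the \emph{cylinder}, with cells $ux,vx,Tx$. The universal one with $u$ constant at a point gives the \emph{cone} $CX$, with cells $o,vx,Tx$, where $o$ is the value of $u$.

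Both constructions are natural with respect to all functors $X^*\to Y^*$, and they send maps to maps. Looking at cells shows that $I$ preserves colimits, and that $C$ does so as a functor to pointed polygraphs.

\block\label{cylreg} We treat the two cases together, writing $E$ for $I$ or $C$.

\stat{Proposition}{If $X$ is regular, so is $EX$, and $T$ sends round arrows of dimension $n$ to round arrows of dimension $n+1$. If $\ul x$ is a regular plex, then $E\ul x$ is a plex with top cell $Tx$.}

\begin{dem}
By \eqref{T2} and induction on arrows, $\dim Ta=\dim a+1$. For a cell $x$ of dimension $n>0$, the source and target of $Tx$ have the $n$-dimensional factors $T\pi_{n-1}^+x$ and $T\pi_{n-1}^-x$. So $EX$ is positive, and \ref{gluing} applies in it.

For sub-polygraphs $A,B\subset X$ we have $uA\cap vB=\emptyset$ and
\[ EA\cap EB=E(A\cap B),\quad uA\cap EB=u(A\cap B),\quad vA\cap EB=v(A\cap B), \]
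where $uA$ always means $\{o\}$ in the cone. We prove by induction on arrows:
\begin{itemize}
\item[$(*)$] if $a$ is embedded, then $Ta$ is embedded with support $E\su a$.
\end{itemize}
Let $a$ be embedded of dimension $n$. We use \ref{converse} without further mention.

\emph{Whiskerings.} For $k\leqslant n$ and any embedded $z$, the arrows $\lambda_kz$ and $\rho_kz$ are embedded, and
\begin{equation}\label{whisk}
\su{\lambda_kz}=u\su z\cup Ez_{k-1}^+,\qquad \su{\rho_kz}=v\su z\cup Ez_{k-1}^-.
\end{equation}
This is clear for $k=0$. Assume it for some $k<n$. By $(*)$ for $\pi_k^+z$, both factors of $\lambda_{k+1}z$ are embedded, and their supports meet in
\[ (u\su z\cup Ez_{k-1}^+)\cap Ez_k^+=uz_k^+\cup Ez_{k-1}^+. \]
This is the support of their common face $\lambda_k\pi_k^+z$, so \ref{gluing}(a) applies. The case of $\rho$ is symmetric.

\emph{Composites.} Suppose $a=b\cp{k}c$ with $k<n$, where $(*)$ holds for $b$ and $c$. Put $m=\su b\cap\su c=b_k^+=c_k^-$, and write \eqref{T2} as $Ta=\alpha\cp{k+1}\beta$. The supports of the two factors of $\alpha$ meet in $um\cup Ec_{k-1}^+$, which is the support of their common face $\lambda_k\pi_k^-c$. So $\alpha$ is embedded, and symmetrically so is $\beta$. Their supports are
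\[ \su\alpha=ub_{k+1}^-\cup E\su c,\qquad \su\beta=E\su b\cup vc_{k+1}^+. \]
The union of these is $E\su a$ and their intersection is $ub_{k+1}^-\cup Em\cup vc_{k+1}^+$. By \eqref{whisk}, this intersection is the support of
\[ \pi_{k+1}^+\alpha=\lambda_k\pi_{k+1}^-b\cp{k}\rho_{k+1}\pi_{k+1}^+c. \]
Hence $(*)$ holds for $a$ by \ref{gluing}(a).

\emph{Round arrows and cells.} Suppose that $a$ is round, and let $k\leqslant n$. By \eqref{T1} and \eqref{whisk}, the $k$-faces of $Ta$ are embedded, with
\[ (Ta)_k^-=ua_k^-\cup Ea_{k-1}^+,\qquad (Ta)_k^+=va_k^+\cup Ea_{k-1}^-. \]
These are disjoint for $k=0$. For $k>0$ their intersection is
\[ ua_{k-1}^-\cup va_{k-1}^+\cup E(a_{k-1}^-\cap a_{k-1}^+), \]
which equals $(Ta)_{k-1}^-\cup(Ta)_{k-1}^+$ because $a$ satisfies $(S_{k-1})$. So $Ta$ is round by \ref{gluing}(b). If $a$ is a cell, then $Ta$ is a cell, so it is also embedded. Its support is $\{Ta\}\cup(Ta)_n^-\cup(Ta)_n^+=E\su a$. This completes the induction.

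We have also shown that $Ta$ is round when $a$ is round and embedded. The same follows for every round arrow $a$, since $a$ is the image of the universal arrow of $\ul a$ and $T$ is natural. In particular all cells of $EX$ are round. Finally, $(*)$ for the top cell of $\ul x$ says that $E\ul x$ is the plex of $Tx$.
\end{dem}

In particular, $I$ sends regular morphisms to regular morphisms.

\block\label{orientals} The cone is the join with a point on the left, and Street's orientals are the iterated cones $\Ocal_n=C^{n+1}\emptyset$, with face maps $d^0=v$ and $d^{i+1}=Cd^i$; see \cite[Chapter 7 and \S B.5]{AM}. By \ref{cylreg} they are regular plexes. By induction, the cells of $\Ocal_n$ correspond to the non-empty subsets of $\{0,\dots,n\}$, compatibly with the face maps.

Let $\Ocal:\ssS\to\Preg$ be the extension by colimits. The category of plexes over $\Ocal Z$ is the category of simplices of $Z$. The functor $\Ocal$ preserves monomorphisms and horn inclusions, hence anodyne maps. By \ref{cancel}, it also preserves acyclic cofibrations.

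Write $\Delta^0\star Z$ for the cone of $Z$ with a new first vertex. There is a natural isomorphism $\Ocal(\Delta^0\star Z)\simeq C\Ocal Z$ under $\Ocal Z$. Indeed, the two sides agree on simplices, and both preserve colimits as functors to pointed polygraphs.

\section{Homotopy theoretic aspects}

From now on all polygraphs are regular. In $\Preg$, the generating cofibrations are the boundary inclusions and the generating anodyne maps are the horn inclusions. The cofibrations are thus the monomorphisms. In $\Creg$ we take the images of these generators under $F$.

\subsection{Realization and anodyne maps}\label{sec:horn}

\block Let $\Sd X$ be the semi-simplicial set whose $n$-simplices are the chains
\[ e_n\to\dots\to e_0\to X, \]
where the $e_i$ are plexes and the maps between them are not identities. The $i$-th face deletes $e_i$. Henry's $RX$ is the same object with the vertices numbered in the opposite order, so the two have the same topological realization, denoted $|X|$.

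The functors $\Sd$ and $R$ preserve colimits and monomorphisms. For a plex, $\Sd\ul x=\Delta^0\star\Sd\partial\ul x$.

We call $X$ \emph{contractible} if $|X|$ is. We call a map $f$ a \emph{topological equivalence} if $|f|$ is a homotopy equivalence.

\block\label{horn}
\stat{Proposition}{Polyplexes and horns are contractible. Hence anodyne maps are topological equivalences.}

\begin{dem}
A plex is contractible because its realization is a cone. By \ref{converse}, $\ul{b\cp{k}c}$ is the union of $\ul b$ and $\ul c$, which meet in $\ul{\pi_k^+b}$. So all polyplexes are contractible, by induction on arrows.

Decompose the sphere $S^{n-1}$ into closed hemispheres $H_j^\pm$, for $0\leqslant j<n$. A \emph{carrier} is a family of contractible sub-polygraphs $U_j^\pm$ such that $U_j^\epsilon\subset U_{j+1}^\delta$ for all signs. A continuous map out of $S^{n-1}$ is \emph{carried} by it if it sends each $H_j^\epsilon$ into $|U_j^\epsilon|$. Carried maps exist, and any two are homotopic through carried maps. This is the carrier lemma \cite[Lemma 10.1]{Bj}; one extends over one hemisphere at a time.

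Let $a$ be an embedded arrow of dimension $n$, and choose $\varphi_a$ carried by $(a_j^\epsilon)_{j<n}$. We claim:
\begin{itemize}
\item[(i)] if $a$ is round, $\varphi_a:S^{n-1}\to|a_{n-1}^-\cup a_{n-1}^+|$ is a homotopy equivalence;
\item[(ii)] for any $n$-cell $y$ of $\su a$, $\varphi_a:S^{n-1}\to|\su a-\{y\}|$ is a homotopy equivalence.
\end{itemize}

For (i), the restrictions $S^j\to|a_j^-\cup a_j^+|$ are homotopy equivalences by induction on $j$, using $(S_j)$ and the gluing lemma for homotopy equivalences.

We prove (ii) by induction on arrows. For a cell it is (i). Let $a=b\cp{k}c$ with $k<n$. By symmetry we may assume $y\in\su b$, and then $y\notin\su c$. The polygraph $\su a-\{y\}$ is obtained from $\su b-\{y\}$ by gluing the contractible $\su c$ along the contractible $b_k^+$. So $\varphi_b$ is a homotopy equivalence into $|\su a-\{y\}|$. Now put
\[ U_j^\epsilon=\begin{cases} b_j^\epsilon & \text{if $j<k$ or $(j,\epsilon)=(k,-)$,}\\ b_j^\epsilon\cup\su c & \text{otherwise.}\end{cases} \]
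In the second case the two pieces meet in $b_k^+$, so this is a carrier. It avoids $y$ and carries both $\varphi_a$ and $\varphi_b$. These maps are therefore homotopic in $|\su a-\{y\}|$, which proves (ii).

Consider a horn $\Lambda^y\ul x$. Let $s$ and $t$ be the source and target of $x$, with, say, $y\in\ul s$. As $s$ is round, (i) and (ii) show that $\partial\ul s\to\ul s-\{y\}$ is a topological equivalence. So is its pushout $\ul t\to\Lambda^y\ul x$, and the horn is contractible.

Horn inclusions therefore realize to acyclic cofibrations of spaces, and so do all anodyne maps.
\end{dem}

\block\label{anodyne}
\stat{Lemma}{Let $A\subset B$ be polygraphs.
\begin{itemize}
\item[(a)] The inclusions $CA\to CB$, $IA\cup uB\to IB$ and $IA\cup vB\to IB$ are anodyne.
\item[(b)] If $A\to B$ is anodyne, so are $CA\cup vB\to CB$ and $IA\cup uB\cup vB\to IB$.
\item[(c)] If the inclusion $*\to K$ of a $0$-cell is acyclic, then $v:K\to CK$ is acyclic.
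\end{itemize}}

\begin{dem}
By compatibility with colimits, it is enough to check (a) on $\partial\ul x\to\ul x$ and (b) on $\Lambda^y\ul x\to\ul x$. All the maps are then horn inclusions into the plexes $C\ul x$ or $I\ul x$. The missing cells are $Tx$ and one of $vx$, $ux$, $Ty$.

For (c), use \ref{cancel} to choose an anodyne map $K\to D$ such that $*\to D$ is anodyne. The map $D\to C{*}\cup vD$ is a pushout of the horn inclusion $v:*\to C{*}$, and $C{*}\cup vD\to CD$ is anodyne by (b). So $K\to D\to CD$ is anodyne. This map is also the composite $K\to CK\to CD$, whose second factor is anodyne by (a). We conclude by \ref{cancel}.
\end{dem}

\block\label{homotopy} A \emph{homotopy} from $f$ to $g$ is a map $H:IX\to Y$ with $Hu=f$ and $Hv=g$. The maps $u,v:X\to IX$ are anodyne, so in this situation $f$ is a topological equivalence if and only if $g$ is. We will combine this with the following observation: if $fg$ and $gf$ are topological equivalences, then so is $f$.

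\stat{Lemma}{A trivial fibration $q:X\to Y$ with $Y$ fibrant is a topological equivalence.}

\begin{dem}
Extend $\id_Y$ along $u$ to $H:IY\to Y$, and choose $s:Y\to X$ with $qs=Hv$. Then $H$ is a homotopy from $\id_Y$ to $qs$. Lifting $H\circ Iq$ through $q$, with prescribed ends $\id_X$ and $sq$, gives a homotopy from $\id_X$ to $sq$.
\end{dem}

\subsection{The equivalence between regular polygraphs and spaces}\label{sec:spaces}

\block Put $S=\Ocal\Sd$. By \ref{orientals}, $S\ul x=CS\partial\ul x$. We construct a colimit-preserving functor $W:\Preg\to\Preg$ with natural maps
\[ X\longrightarrow WX\longleftarrow SX. \]
Suppose these defined on plexes of dimension $<n$, hence on polygraphs of dimension $<n$. For a plex $\ul x$ of dimension $n$, set
\[ K_x=\ul x\amalg_{\partial\ul x}W\partial\ul x,\qquad W\ul x=CK_x. \]
A non-identity map of plexes $\ul y\to\ul x$ factors through $\partial\ul x$, and acts by $W\ul y\to W\partial\ul x\to K_x\to CK_x$. The map $\ul x\to W\ul x$ is $\ul x\to K_x\to CK_x$. The map $S\ul x\to W\ul x$ is the cone of $S\partial\ul x\to W\partial\ul x\to K_x$. These extend the maps already defined on the boundary, so they are natural.

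\block\label{key}
\stat{Proposition}{The map $SX\to WX$ is anodyne, and $X\to WX$ is an acyclic cofibration. Every monomorphism which is a topological equivalence is acyclic.}

\begin{dem}
\emph{Step 1: for $A\subset B$, the map $WA\amalg_{SA}SB\to WB$ is anodyne.} It is enough to treat $\partial\ul x\subset\ul x$, by induction on the dimension. In that case the map factors as
\[ W\partial\ul x\amalg_{S\partial\ul x}CS\partial\ul x\longrightarrow CW\partial\ul x\longrightarrow CK_x. \]
By induction $S\partial\ul x\to W\partial\ul x$ is anodyne, so the first map is anodyne by \ref{anodyne}(b). The second is anodyne by \ref{anodyne}(a). Taking $A=\emptyset$ gives the first assertion.

\emph{Step 2: if $A\subset B$ is a topological equivalence, and $A\to WA$ and $B\to WB$ are acyclic cofibrations, then $A\to B$ is acyclic.} The map $\Sd A\to\Sd B$ is acyclic by \ref{sss}, so $SA\to SB$ is acyclic by \ref{orientals}. Hence all three maps in
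\[ A\longrightarrow WA\longrightarrow WA\amalg_{SA}SB\longrightarrow WB \]
are acyclic. Their composite equals $A\to B\to WB$, and \ref{cancel} applies.

\emph{Step 3: $X\to WX$ is an acyclic cofibration.} This map is a transfinite composite of pushouts of the maps $K_x\to CK_x$, one for each cell $x$ of $X$. We show that these are acyclic by induction on $n=\dim x$. By \ref{anodyne}(c), it suffices to find an acyclic map $*\to K_x$.

For $n=0$ we have $K_x=*$. For $n>0$, choose a horn $\Lambda\subset\ul x$ and a $0$-cell of $\Lambda$, and consider
\[ *\longrightarrow\Lambda\longrightarrow\ul x\longrightarrow K_x. \]
The first map is a topological equivalence by \ref{horn}, between polygraphs of dimension $<n$. It is acyclic by induction and Step 2. The second map is anodyne. The third is a pushout of $\partial\ul x\to W\partial\ul x$, which is acyclic by induction.

The last assertion of the proposition follows from Steps 2 and 3.
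\end{dem}

\block\label{spaces}
\stat{Theorem}{$\Preg$ is a weak model category whose equivalences are the topological equivalences. The functors $\Ocal$ and $R$ are left Quillen equivalences, inverse to each other on homotopy categories.}

\begin{dem}
We apply \ref{recognition} to the topological equivalences. In view of \ref{horn} and \ref{homotopy}, it remains to consider a fibration $p$ between fibrant objects which is a topological equivalence, and to show that it is trivial. Write $p=qi$, with $i$ a monomorphism and $q$ a trivial fibration. By \ref{homotopy}, $i$ is a topological equivalence, so it is acyclic by \ref{key}. Thus $i$ lifts against $p$, and $p$ is a retract of $q$.

Every object has an anodyne map to a fibrant one, so the description of the equivalences extends to all objects.

The functor $\Ocal$ is left Quillen by \ref{orientals}. The functors $R$ and $\Sd$ are left Quillen by \ref{horn} and \ref{sss}. They induce isomorphic functors on homotopy categories, since they have the same realization. The natural equivalences $X\to WX\leftarrow\Ocal\Sd X$ show that $\Ocal\Sd$ induces the identity, up to isomorphism. So does $\Sd\Ocal$, because $\Sd\Ocal Z$ is the barycentric subdivision of $Z$, whose realization is naturally homeomorphic to that of $Z$.
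\end{dem}

\subsection{The equivalence between regular polygraphs and regular $\infty$-categories}\label{sec:cat}

\block\label{path} By adjunction, a morphism $f$ of $\Creg$ is a fibration, or a trivial fibration, if and only if $Nf$ is.

Let $P$ be the right adjoint of $I$ on $\Preg$, with the projections $p_0,p_1:PZ\to Z$ induced by $u,v$. If $Z$ is fibrant, then $p_0$ is a trivial fibration by \ref{anodyne}(a), and $(p_0,p_1):PZ\to Z\times Z$ is a fibration by \ref{anodyne}(b).

The functor $P$ and its projections lift to $\Creg$. Indeed, for any monad, an algebra structure on $Z$ amounts to an extension of the presheaf $\Hom(-,Z)$ to the Kleisli category, and algebra morphisms are the maps natural for these extensions \cite{Li}. By \ref{cylreg}, $I$ is an endofunctor of $\mathcal K$, and $u,v$ are natural on $\mathcal K$. So an extension of $\Hom(-,Z)$ gives one of $\Hom(-,PZ)=\Hom(I-,Z)$, compatible with $p_0$ and $p_1$.

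\block\label{transfer}
\stat{Proposition}{$\Creg$ is a weak model category. A morphism $f$ between fibrant objects is an equivalence if and only if $Nf$ is.}

\begin{dem}
Apply \ref{recognition} to the morphisms $f$ such that $Nf$ is an equivalence. Condition (a) holds by \ref{spaces}. For (b), let $i:A\to B$ be anodyne, with $A$ and $B$ fibrant and cofibrant.

As $A$ is cofibrant, $p_0:PA\to A$ has a section $h$. As $A$ is fibrant, there is $r:B\to A$ with $ri=p_1h$. The morphism $Pi\circ h:A\to PB$ has projections $i$ and $iri$. Lifting $i$ against $PB\to B\times B$, we extend it to a morphism $B\to PB$ with projections $\id_B$ and $ir$.

After applying $N$, we have homotopies from the identities to $N(ri)$ and to $N(ir)$. So $Ni$ is an equivalence by \ref{homotopy}.
\end{dem}

\block\label{fill}
\stat{Lemma}{Let $X$ be a fibrant polygraph. Every regular morphism $f$ from a horn $\Lambda^y\ul x$ to $X$ extends to a regular morphism on $\ul x$ which sends $y$ and $x$ to cells. In particular $FX$ is fibrant.}

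\begin{dem}
Attach to $X$ a cell $y'$ whose source and target are the images of those of $y$, and put $f(y)=y'$. Then attach a cell $x'$ in the same way, and put $f(x)=x'$. The resulting polygraph $X'$ is regular by \ref{subst} and \ref{round}. We show that $X\to X'$ is a pushout of a horn inclusion. It then has a retraction, and composing $f$ with this retraction proves the lemma.

Let $n=\dim y$. For an $n$-arrow $b$ of $(\partial\ul x)^*$, the sets $\chi_b^{-1}(y)$ and $\chi_{f(b)}^{-1}(y')$ have the same cardinality. Indeed, this holds for cells, and by \ref{polyplex}(3) both cardinalities are additive under $\cp{k}$ for $k<n$.

Applying this to the source and target of $x$, we see that exactly one cell $y''$ of the plex $\ul{x'}$ lies over $y'$. So $\Lambda^{y''}\ul{x'}$ maps into $X$, and $X'$ is the corresponding pushout.
\end{dem}

\block\label{unit}
\stat{Proposition}{If $X$ is a fibrant polygraph, the unit $\eta:X\to MX$ is an equivalence.}

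\begin{dem}
The unit is injective. A map $Z\to MX$ lands in $X$ exactly when the corresponding regular morphism sends cells to cells. We build $H:IMX\to MX$ such that $Hu=\id$, and such that both $Hv$ and $H\circ I\eta$ land in $X$.

Proceed by induction on the dimension of the cells $z:\ul x\to MX$. The previous stage and the condition $Hu=\id$ prescribe $H$ on $I\partial\ul x\cup u\ul x$, which is the horn $\Lambda^{vx}I\ul x$. Extend it by \ref{fill}, so that the corresponding regular morphism sends $vx$ and $Tx$ to cells. By the induction hypothesis, all cells of $v\ul x$ then go to cells. If $z$ lands in $X$, all cells of $I\ul x$ go to cells. This completes the construction.

Write $Hv=\eta r$. Then $H$ is a homotopy from the identity to $\eta r$, and it restricts to a homotopy $IX\to X$ from the identity to $r\eta$. We conclude by \ref{homotopy}.
\end{dem}

\block
\stat{Theorem}{The adjunction $F\dashv N$ is a Quillen equivalence.}

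\begin{dem}
It is a Quillen adjunction by the choice of generators. By \ref{fill}, it restricts to the subcategories of fibrant objects, where its unit is an equivalence by \ref{unit}. On these subcategories $N$ preserves and reflects equivalences, by \ref{transfer}. It follows that $F$ preserves equivalences there and, by the triangle identity, that the counit is an equivalence. Hence $N$ induces an equivalence of homotopy categories.
\end{dem}

Together with \ref{monad}, \ref{spaces} and \ref{transfer}, this proves Theorem \ref{main}.

\subsection{Further remarks}

\block We have followed the formal definition of \cite[\S3.1]{Hreg}. That paper also describes regular $\infty$-categories as globular sets with operations, and states that the cofibrant ones are polygraphs. These two descriptions apply to a full subcategory of $\Creg$, for which the same proof works.

Let $D_n$ be the $n$-globe, and write $A(X)=\Hom(FX,A)$. Call $A$ \emph{globular} if, for every plex $\ul x$ of dimension $n$, the function
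\[ A(\ul x)\longrightarrow A(\partial\ul x)\times_{A(\partial D_n)}A(D_n) \]
is bijective. Then all the cells of $A$ are determined by those of globular shape.

Free algebras are globular, but some cofibrant algebras are not. For instance, take $1$-cells $f:0\to1$, $g:1\to2$ and $h,k:0\to2$, a single $2$-cell $h\Rightarrow k$, and declare $h$ to be the composite of $f$ and $g$. This algebra is obtained by attaching $FD_2$ to the free algebra on $f,g,k$, and it has no $2$-cell with source the path $(f,g)$.

\stat{Proposition}{Points 2 and 3 of Theorem \ref{main} also hold for the category of globular regular $\infty$-categories. Its cofibrant objects are the retracts of the $FX$.}

\begin{dem}
This category is a small orthogonality class in $\Creg$ containing the free algebras. So it is locally presentable, and $F\dashv N$ restricts to it with the same monad $M$.

If $X'$ is obtained by adding an $n$-cell to $X$, then in this category $FX\to FX'$ is a pushout of $F\partial D_n\to FD_n$. Its pushout along a regular morphism from $X$ to $Y$ is therefore $FY\to FY'$, where $Y'$ is $Y$ with the corresponding cell added. Hence cell complexes are free, which gives the second assertion.

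Applying this three times shows that $FI\ul x$ is the pushout of $FID_n$ and $FI\partial\ul x$ under $FI\partial D_n$. So $P$ preserves globular algebras, and subsection \ref{sec:cat} applies unchanged.
\end{dem}

\block The stability of regular polygraphs under arbitrary Gray tensor products is an auxiliary result of \cite{Hreg} which we have not needed and do not recover. Our argument does not address the general Simpson conjecture, which concerns all positive polygraphs. Regularity is used from \ref{converse} on, and positive polyplexes need not be contractible \cite[Appendix]{Hpos}.

\end{document}
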